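\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{int}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\RP}{\mathbb{RP}}

\title{Virtual Nielsen realization for simply connected $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the smooth virtual Nielsen realization problem for the homeomorphism types of closed simply connected $4$-manifolds that are spin or have signature zero: a finite index subgroup of the mapping class group lifts to the diffeomorphism group, for some smooth structure, exactly when $b_2\le 4$. In particular, such a lift exists for $\#^g(S^2\times S^2)$ if and only if $g\le 2$. For $g=2$ the mapping class group is a lattice of real rank two, and the lift is given by an explicit construction.
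\end{abstract}

\section{Introduction}

This paper is about lifting infinite groups of mapping classes in dimension four. Let $M$ be a closed, oriented, simply connected smooth $4$-manifold with intersection form $Q_M$ of signature $(b^+,b^-)$, and let $\Mod(M):=\pi_0(\Homeo^+(M))$. By work of Freedman and Quinn \cite{Fre,Qui,GGHKP}, the action on $H_2(M;\Z)$ identifies $\Mod(M)$ with the arithmetic group $\OO(Q_M)$. Consider the homomorphism
\[
p_M:\Diff^+(M)\to \Mod(M)=\OO(Q_M),
\]
where diffeomorphisms are always $C^\infty$. A subgroup $\Gamma<\Mod(M)$ is \emph{realized by diffeomorphisms} if $p_M$ has a homomorphic section over $\Gamma$. The \emph{virtual Nielsen realization problem} asks whether some subgroup of finite index is realized. A finite index subgroup can be taken torsion-free, so obstructions coming from finite groups say nothing about this problem.

For closed surfaces, Kerckhoff \cite{Ker} realized all finite subgroups. Morita \cite{Mor} showed that in large genus no finite index subgroup is realized by diffeomorphisms, and Markovic \cite{Mar} showed that the whole group is not even realized by homeomorphisms. The survey of Mann--Tshishiku \cite{MT} describes this circle of problems.

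In dimension four, the first analogue of Morita's theorem is due to Giansiracusa \cite{Gia} and Giansiracusa--Kupers--Tshishiku \cite{GKT}. They used characteristic classes to show that the smooth mapping class group of the K3 manifold does not lift. Baraglia--Konno \cite{BK} and Farb--Looijenga \cite{FL} found finite subgroups that do not lift. Lee \cite{Lee} studied the map $p_M$ for del Pezzo surfaces. She constructed sections in degree at least $8$, where $\Mod(M)$ is finite, and found finite subgroups that do not lift in degree $7$. We determine the exact point at which virtual realization fails for spin manifolds and for manifolds of signature zero. The first infinite mapping class groups in these families turn out to lift virtually.

\subsection{Statement of results}

Our main result is the following.

\begin{thm}\label{main}
Let $M$ be a closed simply connected smooth $4$-manifold that is spin or has signature zero.
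\begin{enumerate}
\item If $b_2(M)>4$, then no finite index subgroup of $\Mod(M)$ is realized by diffeomorphisms.
\item If $b_2(M)\le 4$, then $M$ is homeomorphic to a smooth manifold for which a finite index subgroup of the mapping class group is realized by diffeomorphisms.
\end{enumerate}
For the standard manifolds $\#^g(S^2\times S^2)$ and $\#^g(\CP\#\CPb)$, virtual realization holds if and only if $g\le 2$.
\end{thm}

The main part of the work is the case $b_2=4$. Here $\Mod(M)$ is a lattice in $\OO(2,2)$. We know of no earlier example of a simply connected $4$-manifold whose mapping class group has real rank at least two and lifts virtually.

\begin{thm}\label{positive}
Let $M=\#^2(S^2\times S^2)$ or $M=\#^2(\CP\#\CPb)$. Then a finite index subgroup of $\Mod(M)$ is realized by diffeomorphisms.
\end{thm}

The subgroup is a product of two free groups, so the difficulty is to make the two factors commute exactly. We let one factor act on the base, and the other on the fiber, of a punctured torus bundle over a four-holed sphere. The bundle is modelled on the Kummer quotient $(T^2\times T^2)/\pm1$. After filling in its vertical boundary, we are left with four boundary components diffeomorphic to $S^3/Q_8$, where $Q_8$ is the quaternion group. This $3$-manifold has finite mapping class group, and it cuts $S^4$ into two rational homology balls. These two facts allow us to close up the action without creating new homology.

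The negative half of Theorem \ref{main} needs no assumption on parity or signature.

\begin{thm}\label{negative}
Let $M$ be a closed simply connected smooth $4$-manifold with $b^+\ge3$ and $b^-\ge3$. Then no finite index subgroup of $\Mod(M)$ is realized by diffeomorphisms.
\end{thm}

For $b_2\ge7$ this is a direct application of the theorem of Brown--Fisher--Hurtado \cite{BFH} on Zimmer's conjecture. That theorem cannot apply when $b^+=b^-=3$. In that case $\Mod(M)$ is commensurable with $\SL_4(\Z)$, which acts on $T^4$ and induces on $H_2$ precisely the representation in question. We combine results of Brown--Lee \cite{BL} and Katok--Rodriguez Hertz \cite{KRH} with a count of rational homology to show that a simply connected manifold carrying such an action has $b_2\ge22$.

For definite forms $\Mod(M)$ is finite and the problem is trivial. We do not treat the remaining manifolds, which are non-spin, have nonzero signature and satisfy $\min(b^+,b^-)\in\{1,2\}$.

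\subsection{Organization of the paper}
Section \ref{sec_flat} restates the problem in terms of flat bundles. Section \ref{sec_tools} records the rigidity theorems that we use. Theorem \ref{positive} is proved in Section \ref{sec_pos}, which is independent of Section \ref{sec_tools}. Theorems \ref{negative} and \ref{main} are proved in Section \ref{sec_neg}.

\section{Geometric interpretation}\label{sec_flat}

A smooth $M$-bundle over a connected base $B$ is \emph{flat} if it has the form $(\widetilde B\times M)/\pi_1(B)$ for a homomorphism $\pi_1(B)\to\Diff^+(M)$. Thus $\Gamma<\Mod(M)$ is realized by diffeomorphisms exactly when there is a flat $M$-bundle over $B\Gamma$ whose monodromy on $H_2(M;\Z)$ is the inclusion of $\Gamma$.

Write $\Diff^+(M)^\delta$ for the diffeomorphism group with the discrete topology. If $\Gamma$ is realized and has finite index, then the composition
\[
B\Gamma\to B\Diff^+(M)^\delta\to B\Mod(M)
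\]
is a finite covering up to homotopy. Hence $H^*(\Mod(M);\Q)$ injects into $H^*(B\Diff^+(M)^\delta;\Q)$. Arguments in the style of Morita work by contradicting an injectivity statement of this kind. Theorem \ref{positive} produces flat bundles over a product of two finite graphs, and shows that no such obstruction exists in signature $(2,2)$.

\section{Rigidity theorems for smooth actions}\label{sec_tools}

In this section $X$ is a closed smooth manifold and all actions are $C^\infty$. We state each result only in the form that we need.

\begin{thm}[Brown--Fisher--Hurtado \cite{BFH}]\label{BFH}
An action of a lattice in $\SO(3,4)^\circ$ on $X$ has finite image if $\dim X<5$.
\end{thm}

\begin{thm}[Yomdin \cite{Yom}]\label{Yomdin}
If a diffeomorphism of $X$ has an eigenvalue of modulus greater than $1$ on $H_*(X;\R)$, then it has positive topological entropy.
\end{thm}

\begin{thm}[Brown--Lee \cite{BL}]\label{BL}
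Let a lattice in $\SL_4(\R)$ act on $X$, where $\dim X=4$, and suppose that some element has positive topological entropy. Then the action preserves an absolutely continuous probability measure for which some element has positive metric entropy.
\end{thm}

The next statement follows from Zimmer's cocycle superrigidity theorem, in the form proved by Fisher--Margulis \cite{FM}.

\begin{thm}\label{ZCS}
Let a lattice $\Gamma<\SL_4(\R)$ act on $X$ with an ergodic invariant probability measure. There is a continuous representation $\pi:\SL_4(\R)\to\GL_{\dim X}(\R)$ such that, for each $\gamma\in\Gamma$, the Lyapunov exponents of $\gamma$ are almost everywhere the logarithms of the moduli of the eigenvalues of $\pi(\gamma)$.
\end{thm}

\begin{thm}[{Katok--Rodriguez Hertz \cite[Theorem 2]{KRH}}]\label{KRH}
Let $\Z^3$ act on $X$, where $\dim X=4$, with an ergodic invariant probability measure. Suppose that any three of the four Lyapunov functionals are linearly independent, and that some element has positive metric entropy. Then an open subset of $X$ is homeomorphic to the complement of a finite set in $T^4$ or in $T^4/\pm1$. In the second case the finite set contains the $16$ singular points.
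\end{thm}

\section{Realization in signature $(2,2)$}\label{sec_pos}

In this section we prove Theorem \ref{positive}. We use the classical theorem of Sanov that the matrices
\[
\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad \begin{pmatrix}1&0\\2&1\end{pmatrix}
\]
freely generate a finite index subgroup $\Sigma<\SL_2(\Z)$, and that $-I\notin\Sigma$.

\subsection{An open book}
Let $F$ be the torus $\R^2/\Z^2$ with the open disc of radius $1/10$ about the origin removed. Let $C\subset F$ be the collar $\{1/10\le|z|\le1/5\}$ of $\partial F$. Define $\delta\in\Diff^+(F)$ to be $z\mapsto-z$ outside $C$, and in polar coordinates on $C$ by
\[
\delta(r,\theta)=(r,\theta+u(r)).
\]
Here $u$ is smooth, equal to $0$ near $r=1/10$ and equal to $\pi$ near $r=1/5$. Thus $\delta$ is the identity near $\partial F$, and it acts as $-1$ on $H_1(F)$.

Choose a smooth odd function $f:\R\to\R$ with $f(y+1)=f(y)+1$ and $f=0$ on $[-1/4,1/4]$. Set
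\[
a(x,y)=(x+f(y),y),\qquad b(x,y)=(x,y+f(x)).
\]
These diffeomorphisms of $F$ commute with $z\mapsto -z$ and are the identity on $C$. Therefore they commute with $\delta$. On $H_1(F)=\Z^2$ they induce the two elementary matrices. In particular $\langle a^2,b^2\rangle$ is a free group that maps isomorphically onto $\Sigma$.

Let $Y$ be the closed $3$-manifold with page $F$ and monodromy $\delta$. It is the union of the mapping torus of $\delta$ and a solid torus $D^2\times\partial F$. Each $g\in\langle a,b\rangle$ defines a diffeomorphism $g_Y$ of $Y$, equal to $g$ on every fiber of the mapping torus and to the identity on the solid torus. The map $g\mapsto g_Y$ is a homomorphism.

\begin{lemma}\label{Y}
The manifold $Y$ has the following properties.
\begin{enumerate}
\item The group $\pi_0(\Diff^+(Y))$ is finite.
\item $Y$ embeds smoothly in $S^4$.
\item $Y$ bounds a smooth spin $4$-manifold of signature $\pm4$.
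\item The inclusion of a page induces an isomorphism $H^1(Y;\Z/2)\cong H^1(F;\Z/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The mapping class group of $F$ relative to its boundary is the braid group $B_3$. The class of $\delta$ acts as $-1$ on homology and its square is a boundary Dehn twist. So it is the full twist of $B_3$ or its inverse. Hence $Y$ is the double cover of $S^3$ branched over the $(3,3)$ torus link. Up to orientation, this is the link of the $D_4$ singularity $x^3+y^3+z^2=0$, which is $S^3/Q_8$.

The mapping class group of $S^3/Q_8$ is finite \cite{Pri,McC}, which gives (1). The boundary of a tubular neighborhood of the standard $\RP^2\subset S^4$ is $S^3/Q_8$ \cite{Pri}, which gives (2). The Milnor fiber of the singularity is simply connected and has the even definite form $D_4$, which gives (3). Finally, $H_1(Y;\Z)$ is the cokernel of $\delta_*-1=-2$ on $H_1(F;\Z)$, which gives (4).
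\end{proof}

Write $I=[-1,1]$. Fix an orientation preserving embedding $e:Y\times I\to S^4$, and let $\mathfrak s$ be the spin structure that it induces on $Y$. The next lemma is needed only for the non-spin example.

\begin{lemma}\label{spin}
At least one of $a_Y$ and $b_Y$ does not preserve $\mathfrak s$.
\end{lemma}

\begin{proof}
Let $W^-$ and $W^+$ be the closures of the two components of $S^4\setminus e(Y\times I)$. The Mayer--Vietoris sequence gives $H_2(W^\pm;\Q)=0$ and
\[
H^1(W^-;\Z/2)\oplus H^1(W^+;\Z/2)\cong H^1(Y;\Z/2)\cong(\Z/2)^2 .
\]
Hence $\mathfrak s$, and $\mathfrak s+\chi$ for some nonzero $\chi\in H^1(Y;\Z/2)$, both bound spin manifolds of signature zero.

Suppose that $a_Y$ and $b_Y$ preserve $\mathfrak s$. By Lemma \ref{Y}(4), they generate a group that is transitive on the nonzero elements of $H^1(Y;\Z/2)$. This group is then transitive on the three spin structures other than $\mathfrak s$. So every spin structure on $Y$ bounds a spin manifold of signature zero. Gluing one of these to the manifold in Lemma \ref{Y}(3) gives a closed smooth spin $4$-manifold of signature $\pm4$. This contradicts Rokhlin's theorem.
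\end{proof}

\subsection{Two commuting actions}
Let $B\subset\R^3$ be the unit ball, with coordinates $(x_1,x_2,x_3)$. Let $D_1,\dots,D_4\subset \partial B$ be small open round discs of equal radius, centered on the equator $x_3=0$ at longitudes $45^\circ$, $135^\circ$, $225^\circ$ and $315^\circ$. Put
\[
P=\partial B\setminus(D_1\cup\dots\cup D_4),\qquad c_1=\partial B\cap\{x_2=0\},\qquad c_2=\partial B\cap\{x_1=0\}.
\]
The circles $c_1$ and $c_2$ meet at the two poles. They cut the sphere into four lunes, and each lune contains one of the discs.

Define $\kappa:H_1(P)\to\Z$ by $\kappa(\partial D_i)=(-1)^i$. Then $\kappa(c_1)=\kappa(c_2)=0$. Let $E\to P$ be the flat $F$-bundle whose holonomy along a loop $\gamma$ is $\delta^{\kappa(\gamma)}$. Since $\delta$ is the identity near $\partial F$, the vertical boundary of $E$ is $P\times\partial F$, and it has a product collar. Define
\[
N=E\ \cup_{P\times\partial F}\ (B\times\partial F).
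\]
We round the corners along $\partial P\times\partial F$. All diffeomorphisms of $N$ defined below are the identity near these corners. The boundary of $N$ has four components, one for each $D_i$, and each is a copy of $Y$.

\medskip\noindent\textbf{The fiber action.}
An element $g\in\langle a,b\rangle$ commutes with the holonomy, so it acts on $E$ fiber by fiber. Extend it by the identity on $B\times\partial F$, and call the result $g_N$. On a collar of each boundary component of $N$, the map $g_N$ is $g_Y\times\id$.

\medskip\noindent\textbf{The base action.}
For $i=1,2$, let $t_i$ be a Dehn twist supported in the interior of a thin annulus $A_i\subset \Int P$ around $c_i$. The holonomy along $c_i$ is trivial, so the flat structure gives a trivialization $E|_{A_i}=A_i\times F$. As a diffeomorphism of the sphere $\partial B$, the twist $t_i$ is isotopic to the identity. Hence it extends to a diffeomorphism $\bar t_i$ of $B$ which is radial near $\partial B$. Define $\tau_i\in\Diff^+(N)$ by
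\[
\tau_i=
\begin{cases}
t_i\times\id&\text{on }A_i\times F,\\
\id&\text{on the rest of }E,\\
\bar t_i\times\id&\text{on }B\times\partial F.
\end{cases}
\]
This map is the identity near $\partial N$.

\begin{lemma}\label{commute}
For every $g\in\langle a,b\rangle$ and $i=1,2$, the maps $g_N$ and $\tau_i$ commute.
\end{lemma}

\begin{proof}
Both maps preserve $A_i\times F$, the rest of $E$, and $B\times\partial F$. On the first piece they are $\id\times g$ and $t_i\times\id$. On the second piece $\tau_i$ is the identity, and on the third piece $g_N$ is the identity.
\end{proof}

\subsection{Closing up}
The plane $x_2=0$ cuts $B$ into two half-balls $B_\pm$ along a disc $D$ with $\partial D=c_1$. Accordingly it cuts $N$ into two pieces $N_\pm$ along
\[
(c_1\times F)\cup(D\times\partial F)=\partial V,\qquad\text{where } V:=D\times F .
\]
Reflection in this plane exchanges $D_1$ with $D_4$ and $D_2$ with $D_3$, and it reverses the orientation of the sphere. So it preserves $\kappa$, and it identifies $N_-$ with $N_+$ compatibly with the maps $g_N$.

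Now glue $V$ to $N_+$ along $\partial V$. This caps off the base with the disc $D$. Thus $N_+\cup V$ is built in the same way as $N$, but from the ball $B_+$ and only two discs in its boundary. Its base is an annulus, with holonomy $\delta^{\pm1}$. Writing $B_+\cong D^2\times I$, we obtain
\[
N_+\cup V\cong Y\times I .
\]
Under this identification $g_N$ is the restriction of $g_Y\times\id$, and $V$ is a regular neighborhood of a page in the interior of $Y\times I$. Therefore $N$ is the double of $(Y\times I)\setminus\Int V$ along $\partial V$.

Given two orientation preserving embeddings $e_+,e_-:Y\times I\to S^4$, put $X_\pm=S^4\setminus e_\pm(\Int V)$ and
\[
M(e_+,e_-)=X_+\cup_{\partial V}(-X_-),
\]
glued by $e_-\circ e_+^{-1}$. This closed manifold contains $N$. It is obtained from $N$ by attaching one compact $4$-manifold to each of the four boundary components, namely the closures of the complementary regions of $e_+(Y\times I)$ and of $e_-(Y\times I)$. We call these four pieces the \emph{caps}.

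\begin{prop}\label{type}
We have $M(e,e)\cong\#^2(S^2\times S^2)$. If $g\in\{a,b\}$ is such that $g_Y$ does not preserve $\mathfrak s$, then $M(e,e\circ(g_Y\times\id))\cong\#^2(\CP\#\CPb)$.
\end{prop}

\begin{proof}
Let $M=M(e_+,e_-)$. The manifold $V\cong\natural^2(S^1\times D^3)$ is a regular neighborhood of a wedge of two circles. Any two embeddings of this graph in $S^4$ are isotopic, so
\[
X_\pm\cong\natural^2(S^2\times D^2).
\]
In particular $X_-$ is obtained from a copy $V'$ of $\natural^2(S^1\times D^3)$ by surgery on two circles in its interior. By the theorem of Laudenbach--Po\'enaru \cite{LP}, every diffeomorphism of $\partial V'$ extends over $V'$. Hence $X_+\cup V'\cong X_+\cup V=S^4$, whatever the gluing map is.

It follows that $M$ is obtained from $S^4$ by surgery on two disjoint circles. So $M$ is a connected sum of two $S^2$-bundles over $S^2$. It is $\#^2(S^2\times S^2)$ if it is spin, and $\#^2(\CP\#\CPb)$ otherwise; see \cite[Section 5.2]{GS}.

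Each $X_\pm$ is simply connected, so its only spin structure is the one restricted from $S^4$. Thus $M$ is spin if and only if $e_+$ and $e_-$ induce the same spin structure on $\partial V$. The restriction maps
\[
H^1(Y\times I;\Z/2)\to H^1(V;\Z/2)\to H^1(\partial V;\Z/2)
\]
are isomorphisms, the first one by Lemma \ref{Y}(4). So $M$ is spin if and only if $e_+$ and $e_-$ induce the same spin structure on $Y$. Both assertions follow.
\end{proof}

By Lemma \ref{spin} and Proposition \ref{type}, each manifold in Theorem \ref{positive} has the form $M=M(e_+,e_-)$. Fix one of them. Let $\Delta$ be the abstract free group on two generators $\tau_1,\tau_2$, and let
\[
\Lambda=\{g\in\langle a^2,b^2\rangle : g_Y\text{ is isotopic to the identity}\}.
\]
By Lemma \ref{Y}(1), $\Lambda$ has finite index in $\langle a^2,b^2\rangle$. It is a free group.

\begin{prop}\label{extend}
The action of $\Delta\times\Lambda$ on $N$ extends to a smooth orientation preserving action on $M$.
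\end{prop}

\begin{proof}
The maps $\tau_i$ are the identity near $\partial N$, so we extend them by the identity on the caps.

Choose a free basis of $\Lambda$, and let $g$ be a basis element. In a collar of the boundary of each cap, insert an isotopy from $g_Y$ to the identity that is constant near its endpoints. Use the identity on the rest of the cap. This extends $g_N$ to a diffeomorphism of $M$. Since $\Lambda$ is free, these choices define an action of $\Lambda$ on $M$ which extends its action on $N$.

Both actions preserve $N$ and each cap. They commute on $N$ by Lemma \ref{commute}, and they commute on the caps because $\Delta$ acts trivially there.
\end{proof}

The extension of the fiber action over each half of $M$ is closely related to the theorem of Montesinos \cite{Mon} that a finite index subgroup of $\SL_2(\Z)$ extends over an unknotted torus in $S^4$. The point of the present construction is that the extensions are supported where the base action can be arranged to commute with them.

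\subsection{The action on homology}
Orient $c_1$ and $c_2$. Choose the flat trivializations of $E$ over $A_1$ and $A_2$ so that they agree at the north pole. At the south pole they differ by the holonomy around one lune, which is $\delta^{\pm1}$ and acts as $-1$ on $H_1(F)$. For $v\in H_1(F)$, let $[c_i\times v]\in H_2(M)$ be the product class in $A_i\times F$. Let $U=\Q^2$, with a basis that we also denote by $c_1,c_2$.

\begin{lemma}\label{homology}
The map $c_i\otimes v\mapsto[c_i\times v]$ is an isomorphism $U\otimes H_1(F;\Q)\to H_2(M;\Q)$ with the following properties.
\begin{enumerate}
\item The intersection form corresponds to $\pm2$ times the tensor product of the standard alternating forms on the two factors.
\item The group $\Lambda$ acts on the second factor, by its action on $H_1(F)$.
\item The group $\Delta$ acts on the first factor, through an isomorphism $\Delta\to\Sigma$.
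\end{enumerate}
\end{lemma}

\begin{proof}
Pushing $c_i$ off itself in $A_i$ shows that $[c_i\times v]\cdot[c_i\times w]=0$. The circles $c_1$ and $c_2$ cross at the two poles with opposite signs. At the south pole the two trivializations differ by $-1$ on homology, which contributes a second sign. So the two contributions add, and
\[
[c_1\times v]\cdot[c_2\times w]=2\epsilon\,(v\cdot w)
\]
for a fixed sign $\epsilon$. The form pulled back to $U\otimes H_1(F;\Q)$ is therefore as stated in (1), and it is nondegenerate. So the map is injective. It is an isomorphism because $b_2(M)=4$ by Proposition \ref{type}.

All these classes are represented in $E$, where $\Lambda$ acts fiberwise. This gives (2).

The map $\tau_1$ fixes $[c_1\times v]$. A cycle $c_2\times v$ crosses $A_1\times F$ once over each pole. At each crossing, $\tau_1$ adds $\pm[c_1\times v']$ to its class, where the sign is the sign of the crossing and $v'$ is the fiber class read in the trivialization over $A_1$. We have $v'=v$ at the north pole and $v'=-v$ at the south pole, and the crossing signs are opposite. Hence
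\[
\tau_1[c_2\times v]=[c_2\times v]\pm2[c_1\times v],
\]
with a sign independent of $v$. In the same way, $\tau_2$ fixes $[c_2\times v]$ and sends $[c_1\times v]$ to $[c_1\times v]\pm2[c_2\times v]$. So $\tau_1$ and $\tau_2$ act on $U$ by the two free generators of $\Sigma$ or their inverses. This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Let $\rho:\Delta\times\Lambda\to\Diff^+(M)$ be the action of Proposition \ref{extend}. By Lemma \ref{homology}, we may regard $\Delta\times\Lambda$ as a finite index subgroup of $\Sigma\times\Sigma$, and $p_M\circ\rho$ is the restriction of the tensor product representation
\[
\SL_2(\R)\times\SL_2(\R)\to\OO(Q_M\otimes\R)\cong\OO(2,2).
\]
This representation has kernel $\{\pm(I,I)\}$, and its image is the identity component.

Since $-I\notin\Sigma$, the map $p_M\circ\rho$ is injective. Its image $\Gamma$ is a lattice in $\OO(2,2)$, and it lies in the discrete subgroup $\OO(Q_M)$. Hence $\Gamma$ has finite index in $\OO(Q_M)=\Mod(M)$. The map $\rho\circ(p_M\circ\rho)^{-1}$ is a section of $p_M$ over $\Gamma$.
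\end{proof}

\section{The proof of Theorems \ref{negative} and \ref{main}}\label{sec_neg}

\subsection{The case of signature $(3,3)$}
Katok and Rodriguez Hertz deduced from Theorem \ref{KRH} that spheres carry no actions of that kind, by looking at the projective spaces around the singular points \cite{KRH}. The next lemma is a quantitative version of their observation.

\begin{lemma}\label{22}
Let $M$ be a closed simply connected $4$-manifold containing an open set as in the conclusion of Theorem \ref{KRH}. Then $b_2(M)\ge22$.
\end{lemma}

\begin{proof}
Remove small neighborhoods of the punctures from the open set. This gives a compact connected codimension zero submanifold $K\subset M$ with bicollared boundary. Each boundary component is $S^3$ or $\RP^3$.

Since $H_3(M;\Z/2)=0$, each boundary component separates $M$. So $M=K\cup W_1\cup\dots\cup W_m$, where the $W_j$ are disjoint compact manifolds with connected boundary. These boundaries are rational homology spheres, so the Mayer--Vietoris sequence gives
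\[
H_k(M;\Q)\cong H_k(K;\Q)\oplus\bigoplus_jH_k(W_j;\Q)\qquad(k=1,2).
\]

Taking $k=1$ shows that $H_1(K;\Q)=0$ and $H_1(W_j;\Q)=0$. Thus $K$ comes from $T^4/\pm1$ and not from $T^4$. The involution $-1$ acts trivially on $H_2(T^4;\Q)$, so $b_2(K)=6$.

Exactly $16$ of the $W_j$ have boundary $\RP^3$. If one of these had $b_2=0$, then it would be a rational homology ball, since duality gives $H_3(W_j;\Q)\cong H^1(W_j,\partial W_j;\Q)=0$. The first homology of the boundary of a rational homology $4$-ball has square order, whereas $H_1(\RP^3)$ has order $2$. So each of these $16$ pieces has $b_2\ge1$, and $b_2(M)\ge6+16$.
\end{proof}

\begin{prop}\label{SL4}
Let a finite index subgroup $\Gamma<\SL_4(\Z)$ act smoothly on a closed simply connected $4$-manifold $M$. If some element has positive topological entropy, then $b_2(M)\ge22$.
\end{prop}

\begin{proof}
The units of a totally real quartic field act on its ring of integers. By Dirichlet's unit theorem, a finite index subgroup of the units gives a subgroup $A\cong\Z^3$ of $\Gamma$ that is diagonalizable over $\R$. Let $\chi_1,\dots,\chi_4:A\to\R$ be the logarithms of the moduli of the eigenvalues. Their sum is zero, and any three of them are linearly independent. Fix a nontrivial element $a_0\in A$.

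Theorem \ref{BL} gives an absolutely continuous $\Gamma$-invariant probability measure $\nu$ and an element $\gamma_0\in\Gamma$ with $h_\nu(\gamma_0)>0$. Apply Theorem \ref{ZCS} to the $\Gamma$-ergodic components of $\nu$. On each component the representation $\pi$ has dimension $4$, so it is trivial, standard, or dual to the standard one.

Let $Z$ be the set of points at which $a_0$ has a nonzero Lyapunov exponent. Up to a null set, $Z$ is the union of the components for which $\pi$ is nontrivial. If $\nu(Z)=0$, then all Lyapunov exponents of $\gamma_0$ vanish almost everywhere, and Ruelle's inequality gives $h_\nu(\gamma_0)=0$. Hence $\nu(Z)>0$.

The normalized restriction $\nu_Z$ is $A$-invariant and absolutely continuous. By Pesin's entropy formula, $h_{\nu_Z}(a_0)>0$. So the $A$-ergodic components of $\nu_Z$ for which $a_0$ has positive entropy form a set of positive measure. For almost every component, the Lyapunov functionals of $A$ are $\chi_1,\dots,\chi_4$ or $-\chi_1,\dots,-\chi_4$. Some component therefore satisfies the hypotheses of Theorem \ref{KRH}, and Lemma \ref{22} finishes the proof.
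\end{proof}

\begin{proof}[Proof of Theorem \ref{negative} when $b^+=b^-=3$]
Suppose that $\rho:\Gamma\to\Diff^+(M)$ realizes a finite index subgroup $\Gamma<\Mod(M)$. The form $Q_M$ is either a sum of three hyperbolic planes or $3\langle1\rangle\oplus3\langle-1\rangle$. Over $\Q$, both are isometric to $\bigwedge^2\Q^4$ with the wedge pairing. Any two lattices in this rational vector space are commensurable. So the exterior square maps a finite index subgroup $\Gamma'<\SL_4(\Z)$ into $\Gamma$.

Through $\rho$, the group $\Gamma'$ acts smoothly on $M$, and it acts on $H_2(M;\R)$ by $\bigwedge^2\R^4$. Take a nontrivial element of a subgroup $A<\Gamma'$ as in the proof of Proposition \ref{SL4}. The four numbers $\chi_i$ at this element have sum zero and are not all zero, so the two largest have positive sum. Hence this element has an eigenvalue of modulus greater than $1$ on $H_2(M;\R)$. By Theorem \ref{Yomdin} it has positive topological entropy. Proposition \ref{SL4} now gives $b_2(M)\ge22$, whereas $b_2(M)=6$.
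\end{proof}

\subsection{Other cases}

\begin{proof}[Proof of Theorem \ref{negative} when $b_2\ge7$]
After reversing the orientation if necessary, we have $b^+\ge3$ and $b^-\ge4$. Choose a subspace $L\subset H_2(M;\Q)$ on which the intersection form has signature $(3,4)$. Suppose that a finite index subgroup $\Gamma<\Mod(M)$ is realized.

Extend the isometries of the lattice $L\cap H_2(M;\Z)$ by the identity on $L^\perp$. Those that preserve $H_2(M;\Z)$ and lie in $\Gamma$ form a subgroup of finite index in the isometry group of that lattice. By the theorem of Borel and Harish-Chandra, its intersection with $\SO(3,4)^\circ$ is a lattice. The realization gives a faithful smooth action of this infinite group on the $4$-manifold $M$. This contradicts Theorem \ref{BFH}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $M$ is spin and $\min(b^+,b^-)\le2$, then by Donaldson's theorems \cite{Don} the form $Q_M$ is a sum of at most two hyperbolic planes. So under either hypothesis of the theorem, either $b^+\ge3$ and $b^-\ge 3$, or $b^+=b^-\le2$.

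The first alternative is the case $b_2>4$, and Theorem \ref{negative} applies. If $b^+=b^-\le1$, then $\OO(Q_M)$ is finite, so the trivial subgroup has finite index. If $b^+=b^-=2$, then Freedman's classification \cite{Fre} shows that $M$ is homeomorphic to one of the two manifolds in Theorem \ref{positive}. The last assertion of the theorem follows from the same three cases, since Theorem \ref{positive} is proved for the standard smooth structures.
\end{proof}

\begin{thebibliography}{GGHKP}

\bibitem[BK]{BK} D. Baraglia and H. Konno, \emph{A note on the Nielsen realization problem for K3 surfaces}, Proc. Amer. Math. Soc. 151 (2023), 4079--4087.

\bibitem[BFH]{BFH} A. Brown, D. Fisher and S. Hurtado, \emph{Zimmer's conjecture for non-uniform lattices: escape of mass and growth of cocycles}, Geom. Funct. Anal. 36 (2026), 1337--1456.

\bibitem[BL]{BL} A. Brown and H. Lee, \emph{Positive entropy actions by higher-rank lattices}, arXiv:2409.05991.

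\bibitem[Don]{Don} S. K. Donaldson, \emph{Connections, cohomology and the intersection forms of $4$-manifolds}, J. Differential Geom. 24 (1986), 275--341.

\bibitem[FL]{FL} B. Farb and E. Looijenga, \emph{The Nielsen realization problem for K3 surfaces}, arXiv:2104.08187.

\bibitem[FM]{FM} D. Fisher and G. A. Margulis, \emph{Local rigidity for cocycles}, Surveys in Differential Geometry VIII, International Press, 2003, 191--234.

\bibitem[Fre]{Fre} M. H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. 17 (1982), 357--453.

\bibitem[GGHKP]{GGHKP} D. Gabai, D. T. Gay, D. Hartman, V. Krushkal and M. Powell, \emph{Pseudo-isotopies of simply connected $4$-manifolds}, arXiv preprint, 2023.

\bibitem[Gia]{Gia} J. Giansiracusa, \emph{The diffeomorphism group of a K3 surface and Nielsen realization}, arXiv:0705.4545.

\bibitem[GKT]{GKT} J. Giansiracusa, A. Kupers and B. Tshishiku, \emph{Characteristic classes of bundles of K3 manifolds and the Nielsen realization problem}, Tunis. J. Math. 3 (2021), 75--92.

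\bibitem[GS]{GS} R. E. Gompf and A. I. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Graduate Studies in Mathematics 20, Amer. Math. Soc., 1999.

\bibitem[KRH]{KRH} A. Katok and F. Rodriguez Hertz, \emph{Arithmeticity and topology of smooth actions of higher rank abelian groups}, J. Mod. Dyn. 10 (2016), 135--172; arXiv:1305.7262.

\bibitem[Ker]{Ker} S. P. Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. 117 (1983), 235--265.

\bibitem[LP]{LP} F. Laudenbach and V. Po\'enaru, \emph{A note on $4$-dimensional handlebodies}, Bull. Soc. Math. France 100 (1972), 337--344.

\bibitem[Lee]{Lee} S. E. B. Lee, \emph{The Nielsen realization problem for high degree del Pezzo surfaces}, arXiv:2112.13500.

\bibitem[MT]{MT} K. Mann and B. Tshishiku, \emph{Realization problems for diffeomorphism groups}, Breadth in contemporary topology, Proc. Sympos. Pure Math. 102, Amer. Math. Soc., 2019.

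\bibitem[Mar]{Mar} V. Markovic, \emph{Realization of the mapping class group by homeomorphisms}, Invent. Math. 168 (2007), 523--566.

\bibitem[McC]{McC} D. McCullough, \emph{Isometries of elliptic $3$-manifolds}, J. London Math. Soc. 65 (2002), 167--182.

\bibitem[Mon]{Mon} J. M. Montesinos, \emph{On twins in the four-sphere I}, Quart. J. Math. Oxford 34 (1983), 171--199.

\bibitem[Mor]{Mor} S. Morita, \emph{Characteristic classes of surface bundles}, Invent. Math. 90 (1987), 551--577.

\bibitem[Pri]{Pri} T. M. Price, \emph{Homeomorphisms of quaternion space and projective planes in four space}, J. Austral. Math. Soc. Ser. A 23 (1977), 112--128.

\bibitem[Qui]{Qui} F. Quinn, \emph{Isotopy of $4$-manifolds}, J. Differential Geom. 24 (1986), 343--372.

\bibitem[Yom]{Yom} Y. Yomdin, \emph{Volume growth and entropy}, Israel J. Math. 57 (1987), 285--300.

\end{thebibliography}

\end{document}
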